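\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{hyp}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cq}{\mathcal{Q}}
\newcommand{\crr}{\mathcal{R}}
\newcommand{\bF}{\mathfrak{f}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\sot}{\otimes_{\rm sym}}
\newcommand{\ssub}{\Sigma^{\rm sub}}
\newcommand{\scrit}{\Sigma^{\rm crit}}

\begin{document}

\title[A short proof of the CLT for bifurcating Markov chains]{A short proof of the central limit theorem for bifurcating Markov chains under point-wise ergodic conditions}
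\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bitseki Penda and Delmas proved that additive functionals of a bifurcating Markov chain fluctuate in one of three regimes, according to the rate of ergodicity along a random lineage. We give a short and self-contained proof of their result in all three regimes, with the same hypotheses and the same limits. A telescoping identity writes the functional as a sum with one term per generation, and each term is a sum of conditionally independent centered variables. The proof needs no moment computation beyond a single cell division, and it quotes no ergodic theorem and no martingale limit theorem. In the super-critical regime it gives convergence in $L^2$.
\end{abstract}

\maketitle

\section{Introduction}

A bifurcating Markov chain (BMC) attaches a random trait to each vertex of the full binary tree, the traits of two sisters being drawn from a law which depends on the trait of their mother. The model goes back to the study of cell lineages by Cowan and Staudte \cite{CS}. Its general theory was set up by Guyon \cite{Guyon}, who obtained laws of large numbers and a central limit theorem for sums of martingale increments; see also \cite{DM,BDG}.
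\medskip

For functions of a single trait, Bitseki Penda and Delmas \cite{BD} showed that the fluctuations depend on the sign of $2\alpha^2-1$, where $\alpha$ is the geometric rate of ergodicity along a random lineage. An $L^2$ version is given in \cite{BD2}, and an extension to mother-daughters triangles in \cite{B}. The same trichotomy is classical for branching processes with finitely many types \cite{KS,Athreya}, and it is known for several branching Markov processes in continuous time \cite{AM,RSZ}. In that setting, Cloez and Zalduendo \cite{CZ} recently treated the two Gaussian regimes by Stein's method, under ergodicity in a weighted total variation norm, and Dean and Horton \cite{DH} obtained functional limit theorems under a uniform spectral expansion. The hypotheses of \cite{BD} are of a different kind: ergodicity is only required point-wise, for each function of a given class separately.
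\medskip

Our objective is a simpler proof of the three main theorems of \cite{BD}. The original argument cuts the tree at an intermediate generation and applies the martingale central limit theorem to the subtrees above the cut. It then has to control several remainders, the multiple sums coming from the second moment of a subtree, and a nine-term expansion of its fourth moment. We do not cut the tree. We write the normalized functional exactly as
\[
N_n(\bF)=\sum_{k=0}^n Z_k(v_{n-k}),
\]
where $Z_k(v)$ is the normalized sum of $v$ over generation $k$, centered given the previous generation, and the $v_m$ are explicit deterministic functions. For large $k$, the variable $Z_k(v)$ is nearly Gaussian and nearly independent of the past. The regime is then read off the sequence $(v_m)$. If $2\alpha^2<1$, it is summable and the last generations dominate. If $2\alpha^2=1$, it is asymptotically almost periodic and all generations contribute. If $2\alpha^2>1$, it may grow geometrically and the first generations dominate.
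\medskip

Decompositions of this type are not new. Martingale arrays indexed by all the individuals of a branching process were used by Asmussen and Keiding \cite{AK}. Our identity is the analogue for BMC of the reduction to a centered characteristic of Iksanov, Kolesko and Meiners \cite{IKM}; see also \cite{KKM}. The closest work in method is that of Kolesko and Sava-Huss \cite{KSH}, on Galton--Watson processes with finitely many types. It combines this reduction with the Kesten--Stigum theorem and the martingale central limit theorem, and it contains the counterparts of the functions $r_j$ of Lemma \ref{lem:profile}. Our contribution is to make the decomposition work on a general state space under the point-wise hypotheses, with no outside limit theorem. The identity supplies its own law of large numbers, and a compactness argument makes up for the lack of uniform ergodicity. Since the limiting variances are deterministic, Lindeberg's classical comparison, applied one generation at a time, is enough to conclude.
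\medskip

Section \ref{sec:model} describes the model and the assumptions, and Section \ref{sec:results} states the results. The sub-critical, critical and super-critical cases are proved in Sections \ref{sec:sub}, \ref{sec:crit} and \ref{sec:super}. The tools common to the three cases are at the beginning of Section \ref{sec:sub}.

\section{Models and assumptions}\label{sec:model}

\subsection{Bifurcating Markov chain: the model}

Let $(S,\mathscr S)$ be a measurable space and $\cp$ a probability kernel from $S$ to $S^2$. All functions are measurable, and $\langle\lambda,f\rangle$ stands for $\int f\,{\rm d}\lambda$. For a function $h$ of $(x,y,z)$, or of $(y,z)$ only, we write $\cp h(x)$ for the integral of $h$ with respect to $\cp(x,{\rm d}y,{\rm d}z)$. For functions $f,f'$ on $S$, we set
\[
(f\otimes f')(y,z)=f(y)f'(z),\qquad f\sot f'=\tfrac12(f\otimes f'+f'\otimes f),\qquad \cq f=\cp(f\sot\ind).
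\]
Thus $\cq$ is the transition kernel from a mother to a daughter chosen at random.

For $k\in\N=\{0,1,\dots\}$, let $\G_k=\{0,1\}^k$ be the $k$-th generation, with $\G_0=\{\emptyset\}$. Let $\T_k=\G_0\cup\dots\cup\G_k$ and $\T=\bigcup_k\G_k$. The daughters of $u\in\T$ are $u0$ and $u1$.

\begin{defi}
A process $X=(X_u,u\in\T)$ with values in $S$ is a BMC with kernel $\cp$ and initial distribution $\nu$ if $X_\emptyset$ has law $\nu$ and if, for all $k$, conditionally on $\ch_k=\sigma(X_u,u\in\T_k)$, the pairs $(X_{u0},X_{u1})$, $u\in\G_k$, are independent with respective laws $\cp(X_u,\cdot)$.
\end{defi}

For a finite set $A\subset\T$, put $M_A(f)=\sum_{u\in A}f(X_u)$. Induction on $k$ gives:
\begin{equation}\label{eq:mean}
\E[M_{\G_k}(h)]=2^k\langle\nu,\cq^kh\rangle\quad\text{for }h\geq0.
\end{equation}

\subsection{Assumptions}

The following three assumptions are those of \cite{BD}. The first one comes from \cite{Guyon}.

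\begin{hyp}\label{hyp:F}
$F$ is a vector space of real functions on $S$ which contains the constants and is included in $L^1(\nu)$. For all $f,f'\in F$, we have $f^2\in F$, the function $f\otimes f'$ is $\cp(x,\cdot)$-integrable for every $x$, and $\cp(f\otimes f')\in F$.
\end{hyp}

In particular $\cq F\subset F$ and, by polarization, $F$ is an algebra. We denote its complex span by $\C F$.

\begin{hyp}\label{hyp:geom}
There are a probability measure $\mu$ with $F\subset L^1(\mu)$ and a number $\alpha\in(0,1)$ with the following property. For each $f\in F$ there is $g\in F$ such that, with $\tilde f=f-\langle\mu,f\rangle$:
\[
|\cq^n\tilde f|\leq\alpha^ng\quad\text{for all }n\in\N.
\]
\end{hyp}

For $h\in F$, this gives $\lim_n\cq^nh=\langle\mu,h\rangle$ and, as $F\subset L^1(\nu)$:
\begin{equation}\label{eq:inv}
\langle\mu,\cq h\rangle=\langle\mu,h\rangle\quad\text{and}\quad\sup_{n}|\langle\nu,\cq^nh\rangle|<\infty.
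\end{equation}

\begin{hyp}\label{hyp:gap}
There are a probability measure $\mu$ with $F\subset L^1(\mu)$, a number $\alpha\in(0,1)$, a finite non-empty family $(\alpha_j=\alpha\theta_j,\,j\in J)$ of distinct eigenvalues of $\cq$ with $|\theta_j|=1$, non-zero projectors $\crr_j$ of $\C F$ with $\crr_j\crr_{j'}=0$ for $j\neq j'$, and a positive sequence $\beta_n\to0$ with the following property. For each $f\in F$ there is $g\in F$ such that:
\[
\Big|\cq^n\tilde f-\sum_{j\in J}\alpha_j^n\,\crr_jf\Big|\leq\beta_n\alpha^ng\quad\text{for all }n\in\N.
\]
\end{hyp}

Since $|\crr_jf|\leq1+|\crr_jf|^2\in F$, Assumption \ref{hyp:gap} implies Assumption \ref{hyp:geom} with the same $\alpha$.

We shall consider sequences $\bF=(f_\ell,\ell\in\N)$ in $F$ for which a single $g\in F$ satisfies, for all $n,\ell\in\N$:
\begin{equation}\label{eq:U1}
|\cq^n\tilde f_\ell|\leq\alpha^ng,
\end{equation}
and also, when Assumption \ref{hyp:gap} is in force:
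\begin{equation}\label{eq:U2}
\Big|\cq^n\tilde f_\ell-\sum_{j\in J}\alpha_j^n\,\crr_jf_\ell\Big|\leq\beta_n\alpha^ng.
\end{equation}
In \cite{BD} it is also required that $|\cq^nf_\ell|\leq g$, which we shall not use.

\begin{rem}\label{rem:proj}
Under Assumptions \ref{hyp:F} and \ref{hyp:gap}, for $f\in F$ and $|\theta|=1$, we have point-wise:
\[
\lim_{n\to\infty}\frac1n\sum_{k=0}^{n-1}(\alpha\theta)^{-k}\cq^k\tilde f=\sum_{j\in J}\ind_{\{\theta_j=\theta\}}\crr_jf,
\]
and these averages are dominated by an element of $F$. This has three consequences.
\begin{itemize}
\item[(a)] Applying $\cq$, we get $\cq\crr_jf=\alpha_j\crr_jf$.
\item[(b)] Taking conjugates and using $\crr_j\neq0$, we get for each $j$ an index $j'$ such that $\theta_{j'}=\overline{\theta_j}$ and $\crr_{j'}f=\overline{\crr_jf}$ for all $f\in F$.
\item[(c)] If \eqref{eq:U1} holds, then $|\crr_jf_\ell|\leq g$ for all $j$ and $\ell$.
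\end{itemize}
\end{rem}

\subsection{Notations for sums over several generations}

The functional under study, denoted by $N_{n,\emptyset}(\bF)$ in \cite{BD}, is
\[
\boxed{N_n(\bF)=2^{-n/2}\sum_{\ell=0}^nM_{\G_{n-\ell}}(\tilde f_\ell).}
\]
The sequences $(f,0,0,\dots)$ and $(f,f,\dots)$ give respectively $2^{-n/2}M_{\G_n}(\tilde f)$ and $2^{-n/2}M_{\T_n}(\tilde f)$. They satisfy \eqref{eq:U1} under Assumption \ref{hyp:geom}, and \eqref{eq:U2} under Assumption \ref{hyp:gap}.

\section{Main results}\label{sec:results}

The statements below are Theorems 3.1 and 3.4, Lemma 3.8 and Theorem 3.9 of the arXiv version of \cite{BD}. The only gain is that the last one is stated there with convergence in probability. Throughout, $X$ is a BMC with kernel $\cp$ and initial distribution $\nu$, and Assumption \ref{hyp:F} holds. Gaussian laws may be degenerate.

\subsection{The sub-critical case: $2\alpha^2<1$}

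Set $\ssub(\bF)=\ssub_1(\bF)+2\ssub_2(\bF)$, where:
\begin{align*}
\ssub_1(\bF)&=\sum_{\ell\geq0}2^{-\ell}\langle\mu,\tilde f_\ell^2\rangle+\sum_{\ell,r\geq0}2^{r-\ell}\langle\mu,\cp(\cq^r\tilde f_\ell\otimes\cq^r\tilde f_\ell)\rangle,\\
\ssub_2(\bF)&=\sum_{0\leq\ell<k}2^{-\ell}\langle\mu,\tilde f_k\,\cq^{k-\ell}\tilde f_\ell\rangle+\sum_{\substack{0\leq\ell<k\\r\geq0}}2^{r-\ell}\langle\mu,\cp(\cq^r\tilde f_k\sot\cq^{k-\ell+r}\tilde f_\ell)\rangle.
\end{align*}

\begin{thm}\label{thm:sub}
Suppose that Assumption \ref{hyp:geom} holds with $2\alpha^2<1$, and that $\bF$ satisfies \eqref{eq:U1}. Then the series above converge absolutely, and $N_n(\bF)$ converges in distribution to the centered Gaussian law with variance $\ssub(\bF)$.
\end{thm}

\subsection{The critical case: $2\alpha^2=1$}

Set $f^*_{k,\ell}=\sum_{j\in J}\theta_j^{\ell-k}\,\crr_jf_k\sot\overline{\crr_jf_\ell}$. By Remark \ref{rem:proj}(b), this function is real and equal to $f^*_{\ell,k}$. Set:
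\[
\scrit(\bF)=\sum_{k\geq0}2^{-k}\langle\mu,\cp f^*_{k,k}\rangle+2\sum_{0\leq\ell<k}2^{-(k+\ell)/2}\langle\mu,\cp f^*_{k,\ell}\rangle.
\]

\begin{thm}\label{thm:crit}
Suppose that Assumption \ref{hyp:gap} holds with $2\alpha^2=1$, and that $\bF$ satisfies \eqref{eq:U1} and \eqref{eq:U2}. Then the series above converge absolutely, and $n^{-1/2}N_n(\bF)$ converges in distribution to the centered Gaussian law with variance $\scrit(\bF)$.
\end{thm}

\subsection{The super-critical case: $2\alpha^2>1$}

\begin{lem}\label{lem:mart}
Suppose that Assumption \ref{hyp:gap} holds with $2\alpha^2>1$. For $f\in F$ and $j\in J$, the sequence $M_{n,j}(f)=(2\alpha_j)^{-n}M_{\G_n}(\crr_jf)$ is an $(\ch_n)$-martingale. It converges a.s.\ and in $L^2$ to a limit $M_{\infty,j}(f)$.
\end{lem}

\begin{thm}\label{thm:super}
Suppose that Assumption \ref{hyp:gap} holds with $2\alpha^2>1$, and that $\bF$ satisfies \eqref{eq:U1} and \eqref{eq:U2}. Then, in $L^2$ and hence in probability:
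\[
(2\alpha^2)^{-n/2}N_n(\bF)-\sum_{\ell\in\N}(2\alpha)^{-\ell}\sum_{j\in J}\theta_j^{n-\ell}M_{\infty,j}(f_\ell)\xrightarrow[n\to\infty]{}0.
\]
\end{thm}

\section{Proof of Theorem \ref{thm:sub}}\label{sec:sub}

Until Section \ref{sec:sub-end}, Assumption \ref{hyp:geom} holds with an arbitrary $\alpha\in(0,1)$. We set $\rho=\sqrt2\,\alpha$.

\subsection{The contribution of one generation}\label{sec:one}

Fix $g\in F$ with $g\geq1$. Let $B$ be the Banach space of complex functions $v$ on $S$ such that $\|v\|=\sup_S|v|/g$ is finite. When a sequence $\bF$ is given, we take the function $g$ of \eqref{eq:U1} and \eqref{eq:U2}, increased by $1$. The letter $C$ denotes finite constants which may depend on $g$, but not on the indices $k,m,n$, on $t$, or on $v,w\in B$.

For $v\in B$, define:
\[
Dv(x,y,z)=v(y)+v(z)-2\cq v(x),\qquad\Gamma v=\tfrac12\cp(|Dv|^2),\qquad\sigma^2(v)=\langle\mu,\Gamma v\rangle.
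\]
Expanding the square gives $\Gamma v=\cq(|v|^2)-2|\cq v|^2+\cp(v\sot\bar v)$. So for $v\in B\cap\C F$ we have $\Gamma v\in F$ and, by \eqref{eq:inv}:
\begin{equation}\label{eq:sigma}
\sigma^2(v)=\langle\mu,|v|^2-2|\cq v|^2+\cp(v\sot\bar v)\rangle.
\end{equation}

We have $|Dv|\leq\|v\|\,d$, where $d(x,y,z)=g(y)+g(z)+2\cq g(x)\geq1$. The function $g_*=\cp(d^3)$ belongs to $F$ by Assumption \ref{hyp:F}. Therefore, using \eqref{eq:mean} and \eqref{eq:inv} for the last bound:
\begin{equation}\label{eq:bounds}
\begin{gathered}
\cp(|Dv|^3)\leq\|v\|^3g_*,\qquad|\Gamma v-\Gamma w|\leq\|v-w\|\,\|v+w\|\,g_*,\\
\E[M_{\G_k}(g_*)]\leq C2^k.
\end{gathered}
\end{equation}

Set $Z_0(v)=v(X_\emptyset)$ and, for $k\geq1$:
\begin{equation}\label{eq:Z}
Z_k(v)=2^{-k/2}\sum_{u\in\G_{k-1}}Dv(X_u,X_{u0},X_{u1})=2^{-k/2}\big(M_{\G_k}(v)-M_{\G_{k-1}}(2\cq v)\big).
\end{equation}
Given $\ch_{k-1}$, the terms of this sum are independent and centered. The conditional variance of $Z_k(v)$ is thus $V_k(v)=2^{-(k-1)}M_{\G_{k-1}}(\Gamma v)$. From \eqref{eq:bounds} with $w=0$, and from $g^2\in L^1(\nu)$ when $k=0$, we get:
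\begin{equation}\label{eq:L2}
\E[|Z_k(v)|^2]^{1/2}\leq C\|v\|\quad\text{for all }k\geq0.
\end{equation}

\subsection{Decomposition and Gaussian approximation}

To a sequence $\bF$ satisfying \eqref{eq:U1} we attach the functions of $F$ given by:
\[
\boxed{v_m=\sum_{\ell=0}^m2^{-\ell/2}(\sqrt2\,\cq)^{m-\ell}\tilde f_\ell,\qquad m\in\N.}
\]
With $v_{-1}=0$, they satisfy:
\begin{equation}\label{eq:v}
v_m-\sqrt2\,\cq v_{m-1}=2^{-m/2}\tilde f_m\quad\text{and}\quad\|v_m\|\leq c_m:=\sum_{\ell=0}^m2^{-\ell/2}\rho^{m-\ell}.
\end{equation}

\begin{lem}\label{lem:dec}
For all $n\in\N$, we have $N_n(\bF)=\sum_{k=0}^nZ_k(v_{n-k})$.
\end{lem}

\begin{proof}
Use the second expression in \eqref{eq:Z} and collect the terms by generation. By \eqref{eq:v}:
\[
\sum_{k=0}^nZ_k(v_{n-k})=\sum_{k=0}^n2^{-k/2}M_{\G_k}\big(v_{n-k}-\sqrt2\,\cq v_{n-k-1}\big)=2^{-n/2}\sum_{k=0}^nM_{\G_k}(\tilde f_{n-k}).\qedhere
\]
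\end{proof}

For $k\geq1$ and $v\in B$, set $\delta_k(v)=\E[|V_k(v)-\sigma^2(v)|]$. By \eqref{eq:bounds}:
\begin{equation}\label{eq:lip}
|\sigma^2(v)-\sigma^2(w)|+|\delta_k(v)-\delta_k(w)|\leq C\|v-w\|\,\|v+w\|.
\end{equation}
In particular, $\sigma^2(v)$ and $\delta_k(v)$ are at most $C\|v\|^2$. The next lemma is a case of the weak law of large numbers of \cite{Guyon}. Here it follows from Lemma \ref{lem:dec}.

\begin{lem}\label{lem:lln}
For $v\in B\cap F$, we have $\lim_{k\to\infty}\delta_k(v)=0$.
\end{lem}

\begin{proof}
Let $h=\Gamma v\in F$, so that $V_{n+1}(v)-\sigma^2(v)=2^{-n/2}N_n(h,0,0,\dots)$. Apply Lemma \ref{lem:dec} and \eqref{eq:L2} to the sequence $(h,0,0,\dots)$, with the weight that Assumption \ref{hyp:geom} provides for $h$, increased by $1$. For this weight, the attached functions $(\sqrt2\,\cq)^m\tilde h$ have norm at most $\rho^m$. Hence $\delta_{n+1}(v)\leq C_h2^{-n/2}\sum_{m=0}^n\rho^m$ for some finite $C_h$. This tends to $0$ because $\rho<\sqrt2$.
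\end{proof}

\begin{lem}\label{lem:gauss}
Let $s_n^2=\sum_{m=0}^{n-1}\sigma^2(v_m)$. For all $t\in\R$ and $n\geq1$, we have:
\[
\Big|\E\big[e^{\ii tN_n(\bF)}\big]-e^{-t^2s_n^2/2}\Big|\leq C|t|\,\|v_n\|+\sum_{k=1}^n\Big(t^2\delta_k(v_{n-k})+C|t|^32^{-k/2}\|v_{n-k}\|^3\Big).
\]
\end{lem}

\begin{proof}
Let $\xi$ be a real centered random variable with variance $s^2$. A centered Gaussian variable with the same variance has third absolute moment at most $2s^3\leq2\E[|\xi|^3]$. Taylor's formula for the two characteristic functions thus gives $|\E[e^{\ii t\xi}]-e^{-t^2s^2/2}|\leq|t|^3\E[|\xi|^3]$.

Let $v\in B$ be real and $k\geq1$. Conditionally on $\ch_{k-1}$, apply this inequality to each of the independent terms of $Z_k(v)$. Since $|\prod a_u-\prod b_u|\leq\sum|a_u-b_u|$ in the unit disc, \eqref{eq:bounds} yields:
\[
\Big|\E\big[e^{\ii tZ_k(v)}\,\big|\,\ch_{k-1}\big]-e^{-t^2V_k(v)/2}\Big|\leq|t|^32^{-3k/2}\|v\|^3M_{\G_{k-1}}(g_*).
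\]
As $x\mapsto e^{-x}$ is $1$-Lipschitz on $[0,\infty)$, we deduce:
\[
\E\Big[\Big|\E\big[e^{\ii tZ_k(v)}\,\big|\,\ch_{k-1}\big]-e^{-t^2\sigma^2(v)/2}\Big|\Big]\leq t^2\delta_k(v)+C|t|^32^{-k/2}\|v\|^3.
\]

Let $\phi_k$ be the characteristic function at $t$ of $\sum_{q=0}^kZ_q(v_{n-q})$. Conditioning on $\ch_{k-1}$ shows that $|\phi_k-e^{-t^2\sigma^2(v_{n-k})/2}\phi_{k-1}|$ is at most the last bound taken at $v=v_{n-k}$. Moreover $|\phi_0-1|\leq C|t|\,\|v_n\|$ by \eqref{eq:L2}, and $\phi_n=\E[e^{\ii tN_n(\bF)}]$ by Lemma \ref{lem:dec}. The factors $e^{-t^2\sigma^2(v_{n-k})/2}$ are at most $1$, so these errors add up to the stated bound.
\end{proof}

\subsection{End of the proof}\label{sec:sub-end}

Assume now that $\rho<1$. The sequence $(c_m)$ is the convolution of two summable sequences, so it is summable. Index the sum in Lemma \ref{lem:gauss} by $m=n-k$. For fixed $t$, its $m$-th term is at most $Ct^2c_m^2+C|t|^3c_m^3$, and it tends to $0$ as $n\to\infty$ by Lemma \ref{lem:lln}. By dominated convergence, the bound in Lemma \ref{lem:gauss} tends to $0$. So $N_n(\bF)$ converges in distribution to the centered Gaussian law with variance $\sum_{m\geq0}\sigma^2(v_m)<\infty$.

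It remains to check that this sum equals $\ssub(\bF)$. Put $a_m=2^{-m/2}\tilde f_m$. We have $2(\cq v_m)^2=(v_{m+1}-a_{m+1})^2$ and $v_0=a_0$. So \eqref{eq:sigma} and a shift of the index give:
\[
\sum_{m\geq0}\sigma^2(v_m)=\sum_{m\geq0}\langle\mu,v_m^2-(v_m-a_m)^2\rangle+\sum_{m\geq0}\langle\mu,\cp(v_m\otimes v_m)\rangle.
\]
By the definition of $v_m$:
\begin{align*}
v_m^2-(v_m-a_m)^2&=2^{-m}\tilde f_m^2+2\sum_{\ell<m}2^{-\ell}\tilde f_m\,\cq^{m-\ell}\tilde f_\ell,\\
v_m\otimes v_m&=\sum_{k,\ell\leq m}2^{m-k-\ell}\,\cq^{m-k}\tilde f_k\sot\cq^{m-\ell}\tilde f_\ell.
\end{align*}
The first line produces the first series of $\ssub_1(\bF)$ and of $2\ssub_2(\bF)$. In the second line, put $r=m-k$. The terms $\ell=k$ produce the second series of $\ssub_1(\bF)$. By symmetry, the terms $\ell\neq k$ produce the second series of $2\ssub_2(\bF)$. Finally, by \eqref{eq:U1}, the moduli of all the integrals arising from a given $m$ add up to at most $Cc_m^2$. Hence all the series converge absolutely, which justifies the rearrangements. \qed

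\section{Proof of Theorem \ref{thm:crit}}\label{sec:crit}

We first describe $v_m$ for large $m$. The following lemma also serves in the super-critical case.

\begin{lem}\label{lem:profile}
Suppose that Assumption \ref{hyp:gap} holds with $2\alpha>1$, and that $\bF$ satisfies \eqref{eq:U1} and \eqref{eq:U2}. Set:
\[
r_j=\sum_{\ell\geq0}(2\alpha_j)^{-\ell}\crr_jf_\ell\quad\text{and}\quad p_m=\sum_{j\in J}\theta_j^m\,r_j\quad\text{for }m\in\Z.
\]
Then the series $r_j$ converge absolutely in $B$, and $\lim_{m\to\infty}\|\rho^{-m}v_m-p_m\|=0$.
\end{lem}

\begin{proof}
The first claim holds because $\|\crr_jf_\ell\|\leq1$, see Remark \ref{rem:proj}(c). Next, we have:
\[
\rho^{-m}v_m=\sum_{\ell\leq m}(2\alpha)^{-\ell}\alpha^{-(m-\ell)}\cq^{m-\ell}\tilde f_\ell\quad\text{and}\quad p_m=\sum_{\ell\geq0}(2\alpha)^{-\ell}\sum_{j\in J}\theta_j^{m-\ell}\crr_jf_\ell.
\]
By \eqref{eq:U2}, the norm of the difference is at most $\sum_{\ell\leq m}(2\alpha)^{-\ell}\beta_{m-\ell}+|J|\sum_{\ell>m}(2\alpha)^{-\ell}$. This tends to $0$ by dominated convergence.
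\end{proof}

Assume now that $\rho=1$. The sequence $(p_m)$ is bounded and lies in a finite-dimensional subspace of $B$. By Lemma \ref{lem:profile}, the set $K=\{v_m,m\in\N\}\subset F$ is therefore totally bounded in $B$. On $K$, the functions $\delta_k$ have a common Lipschitz constant by \eqref{eq:lip}, and they tend point-wise to $0$ by Lemma \ref{lem:lln}. Hence $\eta_k=\sup_K\delta_k$ tends to $0$. Lemma \ref{lem:gauss}, with $t/\sqrt n$ in place of $t$, gives:
\[
\Big|\E\big[e^{\ii tn^{-1/2}N_n(\bF)}\big]-e^{-t^2s_n^2/(2n)}\Big|\leq\frac{C|t|}{\sqrt n}+\frac{t^2}n\sum_{k=1}^n\eta_k+\frac{C|t|^3}{n^{3/2}}\xrightarrow[n\to\infty]{}0.
\]

It remains to show that $s_n^2/n$ tends to $\scrit(\bF)$. By \eqref{eq:lip} and Lemma \ref{lem:profile}, we have $\sigma^2(v_m)-\sigma^2(p_m)\to0$. Moreover:
\[
\sigma^2(p_m)=\frac12\sum_{j,j'\in J}\big(\theta_j\overline{\theta_{j'}}\big)^m\,\langle\mu,\cp(Dr_j\,\overline{Dr_{j'}})\rangle.
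\]
The terms $j\neq j'$ vanish in Ces\`aro mean, so $s_n^2/n$ tends to $\sum_{j\in J}\sigma^2(r_j)$.

Any partial sum $r$ of the series $r_j$ lies in $B\cap\C F$, and it satisfies $2|\cq r|^2=|r|^2$ by Remark \ref{rem:proj}(a). So \eqref{eq:sigma} reduces to $\sigma^2(r)=\langle\mu,\cp(r\sot\bar r)\rangle$. Both sides are continuous on $B$, so this equality also holds for $r_j$. Since $2\alpha_j=\sqrt2\,\theta_j$, we obtain:
\[
\sum_{j\in J}\sigma^2(r_j)=\sum_{j\in J}\langle\mu,\cp(r_j\sot\overline{r_j})\rangle=\sum_{k,\ell\geq0}2^{-(k+\ell)/2}\langle\mu,\cp f^*_{k,\ell}\rangle=\scrit(\bF).
\]
The double series converges absolutely because $|f^*_{k,\ell}|\leq|J|\,g\otimes g$. \qed

\section{Proof of Lemma \ref{lem:mart} and of Theorem \ref{thm:super}}\label{sec:super}

Here $\rho>1$. By \eqref{eq:L2}, for $v\in B$ and $j\in J$, the series
\[
L_j(v)=\sum_{k\geq0}(\rho\theta_j)^{-k}Z_k(v)
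\]
converges absolutely in $L^2$, and hence a.s. It defines a bounded linear map $L_j$ from $B$ to $L^2$.

\subsection{Proof of Lemma \ref{lem:mart}}

Choose the weight $g$ so that $\crr_jf\in B$. As $\cq\crr_jf=\alpha_j\crr_jf$, formula \eqref{eq:Z} gives, for $k\geq1$:
\[
(\rho\theta_j)^{-k}Z_k(\crr_jf)=M_{k,j}(f)-M_{k-1,j}(f).
\]
The left-hand side is centered given $\ch_{k-1}$, and $Z_0(\crr_jf)=M_{0,j}(f)$. So the variables $M_{n,j}(f)$ form a martingale, and they are the partial sums of $L_j(\crr_jf)$. The lemma follows, with $M_{\infty,j}(f)=L_j(\crr_jf)$. \qed

\subsection{Proof of Theorem \ref{thm:super}}

By the continuity of $L_j$, and with the notation of Lemma \ref{lem:profile}:
\[
\sum_{\ell\in\N}(2\alpha)^{-\ell}\sum_{j\in J}\theta_j^{n-\ell}M_{\infty,j}(f_\ell)=\sum_{j\in J}\theta_j^nL_j(r_j)=\sum_{k\geq0}\rho^{-k}Z_k(p_{n-k}).
\]
On the other hand, Lemma \ref{lem:dec} gives:
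\[
(2\alpha^2)^{-n/2}N_n(\bF)=\sum_{k=0}^n\rho^{-k}Z_k\big(\rho^{-(n-k)}v_{n-k}\big).
\]
By \eqref{eq:L2}, the difference of these two quantities has $L^2$ norm at most
\[
C\sum_{k=0}^n\rho^{-k}\,\big\|\rho^{-(n-k)}v_{n-k}-p_{n-k}\big\|+C\sum_{k>n}\rho^{-k}\sum_{j\in J}\|r_j\|.
\]
This tends to $0$ by Lemma \ref{lem:profile} and dominated convergence. \qed

\end{document}
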